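\documentclass[12pt]{amsart}
\usepackage[letterpaper,centering,text={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dbar}{\bar{\partial}}

\title[Triangles in the mirror of the projective plane]{Holomorphic
triangles in the mirror of the projective plane and a binodal cubic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pascaleff's theorem that identifies the Floer
cohomology of the Lagrangian sections in the mirror of $\CP^2$, relative to
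a conic and a line, with the homogeneous coordinate ring in its
distinguished basis. The triangles that define the product are sections of a
Lefschetz fibration over a triangle containing some number $k$ of critical
values. A winding number shows that the smooth sections form $2^k$ homotopy
classes, one for each choice of a component in every singular fiber. A
covering space argument shows that each class contains exactly one
holomorphic section. The proof needs no degeneration and no count of curves
in a model fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $x,y,z$ be homogeneous coordinates on $\CP^2$, put $p=xz-y^2$, and let
$D$ be the binodal cubic $\{yp=0\}$. The mirror of $(\CP^2,D)$, found by
Auroux \cite{auroux}, is the Landau--Ginzburg model
\[
  X^\vee=\{(u,v)\in\C^2\mid uv\neq1\},\qquad
  W=u+\frac{e^{-\Lambda}v^2}{uv-1}.
\]
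The function $w=uv-1$ makes $X^\vee$ a Lefschetz fibration over $\C^*$, with
cylinders as fibers and one critical point. Pascaleff \cite{pascaleff} built
a symplectic model $X(B)$ of this fibration, together with Lagrangians
$L(d)$ mirror to the line bundles $\cO(d)$, and computed their Floer
products. This article gives a simpler proof of his result, for the same
manifold and the same Lagrangians.

\subsection{Summary of results}

Let $A_n\subset\C[x,y,z]$ be the space of forms of degree $n$. For integers
$a,i$ with $|a|\le n$ and $0\le i\le (n-|a|)/2$, put
\begin{equation}
  \label{eq:Q}
  Q_{a,i}=x^{a_-}z^{a_+}p^{\,i}\,y^{\,n-|a|-2i}\in A_n,
  \qquad a_\pm=\max(\pm a,0).
\end{equation}
The term of $Q_{a,i}$ of lowest degree in $y$ is
$x^{a_-+i}z^{a_++i}y^{n-|a|-2i}$, and each monomial of degree $n$ arises in
this way exactly once. So the $Q_{a,i}$ form a basis of $A_n$.

\begin{theorem}[{\cite[Theorem 1.1]{pascaleff}}]
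  \label{thm:main}
  For all $d\in\Z$ and $n\ge0$ there are isomorphisms
  \[
    \psi_{d,n}:HF^0(L(d),L(d+n))\to A_n
  \]
  that take the basis of intersection points to the basis $\{Q_{a,i}\}$ and
  satisfy
  \[
    \psi_{d,n+m}\bigl(\mu^2(q',q)\bigr)=\psi_{d+n,m}(q')\,\psi_{d,n}(q)
  \]
  for all $q\in HF^0(L(d),L(d+n))$ and $q'\in HF^0(L(d+n),L(d+n+m))$, where
  $n,m\ge0$.
\end{theorem}

The structure constants of the basis \eqref{eq:Q} are binomial coefficients
$\binom kl$, and the difficulty is to find that many holomorphic triangles.
The triangles with two given inputs are sections of the Lefschetz fibration
over a triangle that contains $k$ critical values. Each singular fiber has an
upper and a lower component, and a section meets exactly one of the two. The
proof rests on two statements.
\begin{enumerate}
\item The choice of components determines a smooth section up to homotopy,
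  and every choice occurs. The output depends only on the number of lower
  components chosen (Proposition \ref{prop:classes}).
\item Each homotopy class contains exactly one holomorphic section
  (Proposition \ref{prop:one}).
\end{enumerate}
The first is a computation of one winding number. For the second, observe
that any smooth section solves an inhomogeneous equation $\dbar s=\nu(s)$,
because we are free to choose $\nu$. As $\nu$ varies, the solutions form a
covering space. Scaling $\nu$ to zero therefore turns a smooth section into a
holomorphic one, and a homotopy between holomorphic sections into a constant
homotopy.

Section \ref{sec:constructions} recalls the definitions, and section
\ref{sec:triangles} contains the proof. From general Floer theory we use the
index formula, the orientation theory, and Gromov--Floer compactness, as in
\cite{seidel-book}. We also use automatic regularity for line bundles, which
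is recalled in Lemma \ref{lem:linear}. From \cite{pascaleff} we assume only
the constructions that enter the statement of the theorem.

\subsection{Context and related work}

\subsubsection{The original proof}

In \cite[\S4]{pascaleff}, bands are attached to the fiber, and the fibration
is degenerated so that the critical values bubble off. A gluing theorem then
splits the count in two. The sections over the bubbles are found in a model
fibration of non-negative curvature. What remains is a count of
$(k+3)$-gons in the extended fiber. These are classified by words in a free
group, constructed by iterated branched coverings, and shown to be unique by
a second degeneration. Propositions \ref{prop:classes} and \ref{prop:one}
replace all of these steps.

We retain from that paper, with proofs, the reduction of triangles to
sections, the polynomial identity \eqref{eq:polynomials}, the use of the open
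mapping theorem near the boundary, and the scheme for comparing signs.
Pascaleff also uses regularity and compactness to obtain a covering, in his
case over the moduli space of $(k+3)$-gons \cite[\S4.5.3]{pascaleff}. The
degree of that covering has to be found separately. The gain from working
over the space of inhomogeneous terms is that the degree is forced to be one.

\subsubsection{Other computations}

Sorting disks by the component of a singular conic that they meet is a
familiar device; see Seidel \cite[Lemma 2.16]{seidel-les} and Auroux
\cite[\S5]{auroux}. Chan, Pomerleano and Ueda \cite{cpu} prove a
three-dimensional analog of Pascaleff's result for wrapped Floer cohomology.
They treat the conic bundle as a blowup, and their enumerative step is a
degeneration of the domain. Abouzaid and Auroux \cite{aa} count sections over
triangles in toric Landau--Ginzburg models by deforming to simpler problems.
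Abouzaid and Sylvan \cite{as} and Aganagic, Danilenko, Li, Shende and Zhou
\cite{adlsz} describe disks in related spaces by the zeros and poles of
coordinate functions. Homological mirror symmetry for $X^\vee$ and for other
log Calabi--Yau surfaces is now known as an equivalence of categories
\cite{as,hk,pascaleff-descent}. We do not use these results.

\subsubsection{Analytic ingredients}

Trading an inhomogeneous term for a change of almost complex structure is due
to Gromov \cite{gromov}. Automatic regularity goes back to \cite{gromov} and
to Hofer, Lizan and Sikorav \cite{hls}, and we use Seidel's version for
punctured disks \cite{seidel-book,seidel-lefschetz}. Making a given surface
holomorphic and then deforming the equation is the continuity method familiar
from the symplectic isotopy problem. Our uniqueness argument is the one
behind Hadamard's global inverse function theorem.

\section{Symplectic constructions}
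\label{sec:constructions}

\subsection{The Lefschetz fibration}

We describe the manifold of \cite[\S3.2]{pascaleff} in action-angle
coordinates on the fiber. The base is the annulus $X(I)$ of points
$w=e^{\eta+2\pi\sqrt{-1}\phi}$, with $\eta\in[-1,1]$ and $\phi\in\R/\Z$. The
fiber is $M=[0,1]\times\R/\Z$, with coordinates $(\lambda,\theta)$ and area
form $d\lambda\wedge d\theta$. Its \emph{top} is the circle $\lambda=0$. Let
$\sigma:[0,1]\to[0,\frac12]$ be a smooth nondecreasing function, equal to $0$
near $\lambda=0$ and to $\frac12$ near $\lambda=1$. It defines a half twist
\[
  \kappa(\lambda,\theta)=(\lambda,\theta-\sigma(\lambda)).
\]

For a small $\epsilon>0$, let $P\subset X(I)$ be the union of the inner
annulus $\{\eta\le-\epsilon\}$, the outer annulus $\{\eta\ge\epsilon\}$, and
the band $\{|\phi|\le\epsilon\}$. Over $P$, take the flat symplectic
$M$-bundle that is trivialized over the band and has clockwise monodromy
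$\kappa$ around the inner annulus and $\kappa^{-1}$ around the outer one. The
counterclockwise monodromy around the hole of $P$ is the right-handed Dehn
twist $\kappa^2$. The hole is filled with a standard rotation-invariant
Lefschetz fibration with critical value $-1$. The result is an exact
symplectic manifold $(X,\omega)$, with $X=X(B)$, and a Lefschetz fibration
$w:X\to X(I)$.

Besides the description over $P$, we need only the following features of the
construction.
\begin{enumerate}
\item[(X1)] Rotation of $\theta$ extends to a Hamiltonian action of $\R/\Z$
  with moment map $\lambda$. It is free away from the critical point, and
  $(w,\lambda):X\to X(I)\times[0,1]$ is the quotient map.
\item[(X2)] Near the critical point there are standard complex coordinates in
  which $w=\zeta_1\zeta_2-1$, the action has weights $(1,-1)$, and
  $\lambda-\lambda_*$ is a positive multiple of $|\zeta_1|^2-|\zeta_2|^2$.
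  Here $\lambda_*\in(0,1)$ is a constant.
\item[(X3)] The symplectic connection is flat near the horizontal boundary
  $\partial^hX=\{\lambda=0,1\}$.
\end{enumerate}
In \cite{pascaleff} the two annular pieces are produced from a K\"ahler
potential, and (X3) is the assumption under which the Floer theory is carried
out \cite[\S4.2]{pascaleff}. The shape of $\sigma$ will play no role.

\subsection{Lagrangians fibered over paths}

Let $f:[-1,1]\to\R$ be smooth, with $|f|<\epsilon$ on $[-\epsilon,\epsilon]$
and with $f(-1)$ within $\epsilon$ of an integer. Then the path
$\{\phi=-f(\eta)\}$ lies in $P$ and starts in the band. For a smooth
$\gamma:[0,1]\to\R$, let $L(f,\gamma)$ be swept out by parallel transport of
the arc $\{\theta=-\gamma(\lambda)\}$ along this path, starting from
$\eta=-1$. It is a Lagrangian disk, and \emph{it meets each circle orbit over
its path exactly once}.

The Lagrangians of Theorem \ref{thm:main} are $L(d)=L(f_d,0)$, where the path
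of $f_d$ makes $d$ clockwise turns in each of the two annuli. Precisely,
$f_0=0$, we have $f_d(\eta)=d\eta$ for $\eta=-1,0,1$, and $f_{d+1}-f_d$ is
nondecreasing.

These Lagrangians meet on the boundary of $X$, and their Floer cohomology is
defined after a positive perturbation \cite[\S3.3.4]{pascaleff}, which we now
express in coordinates. Let $n\ge0$. Let $L=L(f,\gamma)$ and
$\hat L=L(\hat f,\hat\gamma)$ be perturbations of $L(d)$ and $L(d+n)$,
meaning that $f-f_d$, $\hat f-f_{d+n}$, $\gamma$ and $\hat\gamma$ are
uniformly small. The two paths cross where $\hat f-f$ equals an integer $a$,
necessarily with $|a|\le n$.

Consider the loop that goes out to such a crossing along the path of $\hat L$,
returns along the path of $L$, and is closed up in the band. It makes
$n-a_-$ clockwise turns in the inner annulus and $a_+$ in the outer one, so
its monodromy is $\kappa^{n-|a|}$. In the fiber over the crossing, $\hat L$
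is therefore obtained from $L$ by rotating the orbit at height $\lambda$
through $-\rho_a(\lambda)$, where
\begin{equation}
  \label{eq:rho}
  \rho_a=(n-|a|)\sigma+\hat\gamma-\gamma .
\end{equation}

Say that a function on a closed interval \emph{climbs through} $[A,B]$ if it
starts slightly below $A$, ends slightly above $B$, and has positive
derivative wherever its value is an integer. It then takes each integer value
in $[A,B]$ exactly once, and no other integer value.

\begin{definition}
  \label{def:positive}
  The pair $(L,\hat L)$ is \emph{positive} if $\hat f-f$ climbs through
  $[-n,n]$ and each $\rho_a$ climbs through $[0,(n-|a|)/2]$. In that case
  $q_{a,i}\in L\cap\hat L$ denotes the point at which $\hat f-f=a$ and
  $\rho_a=i$.
\end{definition}

A positive pair meets transversely, in the interior of $X$, and its
intersection points $q_{a,i}$ have the same index set as the polynomials
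$Q_{a,i}$. This includes the case $n=0$, where $L$ and $\hat L$ are two
perturbations of the same Lagrangian.

From now on we fix $d\in\Z$ and $n,m\ge0$, and perturbations
$L_r=L(F_r,\gamma_r)$, $r=0,1,2$, of $L(d)$, $L(d+n)$, $L(d+n+m)$. We require
that $(L_r,L_{r'})$ be positive for $r<r'$, and that the three paths have no
common point. For example, add $r\delta\eta$ to the $r$-th path function,
take $\gamma_r=r\delta(\lambda-\frac12)$ with $\delta>0$ small, and translate
one path slightly to remove triple points. The proof applies to every choice.

\subsection{Gradings and orientations}
\label{sec:gradings}

Away from the critical point, the connection splits $TX$ as $T^v\oplus T^h$.
Trivialize these two symplectic plane bundles so that the generator of the
circle action and the lift of $\partial_\phi$ each become the vector $(0,1)$.
A tangent plane to $L(f,\gamma)$ is the sum of a line in $T^v$ and a line in
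$T^h$, and neither line contains $(0,1)$. So the plane is recorded by a pair
of slopes $\alpha\in\R^2$. At an intersection point of a positive pair we
have $\alpha>\hat\alpha$ in both components.

Grade each of the two lines by $\frac1\pi\arctan$ of its slope, and give this
family of planes over $\R^2$ the trivial spin structure. Pulling back gives
the brane structures on the Lagrangians used in \cite[\S\S3.3.5,
4.6]{pascaleff}. The degree of a pair of lines with gradings $g,\hat g$ is
$\lfloor\hat g-g\rfloor+1$ \cite[(11.35)]{seidel-book}, and this is zero in
both summands. Hence every $q_{a,i}$ has degree zero, and the Floer
differential vanishes.

The orientation line $o(q)$ of an intersection point depends only on
$(\alpha,\hat\alpha)$. These lines form a real line bundle over the convex
set $\{\alpha>\hat\alpha\}$. We orient this bundle, which is one choice of
sign for all Lagrangians at once. With this choice the points $q_{a,i}$ form
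a basis of $HF^0(L(d),L(d+n))$.

Let $\Delta$ be a disk with three boundary punctures, with its sides numbered
$0,1,2$ counterclockwise. Cauchy--Riemann operators on $\Delta$ are understood
to be real linear, with zeroth order term decaying on the strip-like ends.

\begin{lemma}
  \label{lem:linear}
  Consider a Cauchy--Riemann operator on $\Delta\times\R^2$, for any
  positively oriented complex structure on this bundle. Suppose that its
  boundary condition on side $r$ is a family of lines of finite slope
  $\alpha_r$, with finite limits at the punctures, and that
  $\alpha_r>\alpha_{r'}$ at the puncture between sides $r<r'$. Then the
  operator is invertible.
\end{lemma}

\begin{proof}
  The index is the degree of the output minus the degrees of the inputs
  \cite[Proposition 11.13]{seidel-book}, so it is zero. On a disk with
  boundary punctures, a Cauchy--Riemann operator of complex rank one and
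  index at most zero is injective \cite[Lemma 11.5]{seidel-book}. (All zeros
  of a nonzero solution count positively, whereas the boundary conditions
  force their total count to be negative.)
\end{proof}

\subsection{Almost complex structures}
\label{sec:acs}

Floer products are computed with \emph{fibered} almost complex structures,
which may depend on the domain. These make $w$ holomorphic, induce the given
orientation on the fibers, are standard near the critical point, and are
products in the flat trivializations near $\partial^hX$.

\begin{lemma}
  \label{lem:strips}
  For any domain-dependent fibered almost complex structure, a holomorphic
  strip between intersection points of a positive pair is constant.
\end{lemma}

\begin{proof}
  Project the strip to the base and lift it to the universal cover. The two
  lifted paths cross only once, so the projection has the same limit at both
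  ends. By Stokes' theorem it has zero area, so it is constant. The strip
  thus lies in a fiber. By Definition \ref{def:positive}, lifts of the two
  arcs to the universal cover of that fiber also cross at most once, and the
  same argument applies again.
\end{proof}

The continuation maps between fibered structures are therefore the identity
on generators, and we may compute with any regular one. We choose it as
follows. Take complex structures on the fibers that are standard near the
critical point, parallel near $\partial^hX$, and parallel near the finitely
many fibers over crossings of the three paths. In those fibers, arrange that
each intersection point is the center of a convex holomorphic chart in which
both arcs are straight lines. We call these the \emph{corner charts}. Such a
choice exists because the positively oriented complex structures on a plane
form a contractible space.

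Let $J$ be the unique extension that preserves $T^h$ and makes $w$
holomorphic. It is fibered and compatible with $\omega$, and we shall see
that it is regular. Near a crossing, parallel transport makes $J$ and the
Lagrangians into products. There a section of $w$ is holomorphic exactly when
its component in the fiber is holomorphic.

\section{A deformation of holomorphic triangles}
\label{sec:triangles}

\subsection{Triangles as sections}

Fix inputs $q_{a,i}\in L_0\cap L_1$ and $q_{b,j}\in L_1\cap L_2$. In the
universal cover $[-1,1]\times\R$ of the base, they single out, up to a deck
transformation, the lifts of the three paths that are the graphs of
\[
  g_0=-F_0,\qquad g_1=a-F_1,\qquad g_2=a+b-F_2 .
\]
For $r<r'$, the difference $g_r-g_{r'}$ has a single zero $\eta_{rr'}$, where
it passes from negative to positive. So exactly one of the two regions
\begin{equation}
  \label{eq:T}
  \{g_1\le\phi\le\min(g_0,g_2)\},\qquad\{\max(g_0,g_2)\le\phi\le g_1\}
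\end{equation}
is nonempty, according as $\eta_{01}<\eta_{12}$ or $\eta_{12}<\eta_{01}$.
Call it $T$. It is a triangle whose sides lie on the graphs of $g_0,g_1,g_2$
in counterclockwise order. Let $w:E\to T$ be the pullback of the Lefschetz
fibration, and let $K\subset T$ be its set of critical values.

The critical values lie at $\{0\}\times(\frac12+\Z)$, and at $\eta=0$ the
functions $g_0,g_1,g_2$ are within $\epsilon$ of $0,a,a+b$. So \eqref{eq:T}
contains $\min(|a|,|b|)$ critical values if $ab<0$, and none otherwise. In
both cases
\begin{equation}
  \label{eq:k}
  k:=|K|=\tfrac12\bigl(|a|+|b|-|a+b|\bigr).
\end{equation}

By a \emph{section} we shall mean a continuous section $s:T\to E$ that is
smooth away from the corners, takes side $r$ into $L_r$, and takes the two
input corners to $q_{a,i}$ and $q_{b,j}$. Its value at the third corner is
$q_{a+b,h}$ for some $h$, and is called its \emph{output}.

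\begin{lemma}
  \label{lem:sections}
  The holomorphic triangles $u:\Delta\to X$ with inputs $q_{a,i}$ and
  $q_{b,j}$ correspond bijectively to the holomorphic sections.
\end{lemma}

\begin{proof}
  Lift $w\circ u$ to the universal cover so that its sides lie on the three
  graphs. Within the union of the graphs, its boundary loop is homotopic to
  $\partial T$. By the argument principle, each interior point of $T$ has
  exactly one preimage, and a point outside $T$ and the graphs has none. By
  the open mapping theorem, the lift is then the conformal isomorphism
  $\Delta\to T$ that matches the corners. Under this isomorphism $u$ becomes
  a section. The converse is immediate.
\end{proof}

Let $\Gamma=\{w=-1,\ \lambda\ge\lambda_*\}$ be the lower component of the
singular fiber. A section avoids the critical points, since
$dw\circ ds=\mathrm{id}$. We define its \emph{type} to be the set of critical
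values over which it meets the lower component:
\[
  S=\{c\in K\mid\lambda(s(c))>\lambda_*\}.
\]

\begin{proposition}
  \label{prop:count}
  For each $S\subset K$ there is exactly one holomorphic section of type
  $S$. It is regular, it counts with sign $+1$, and its output is
  $q_{a+b,\,i+j+|S|}$. Hence
  \begin{equation}
    \label{eq:product}
    \mu^2(q_{b,j},q_{a,i})=\sum_{l=0}^k\binom kl\,q_{a+b,\,i+j+l}.
  \end{equation}
\end{proposition}

This follows from Propositions \ref{prop:classes}, \ref{prop:one} and
\ref{prop:signs} below. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Define $\psi_{d,n}(q_{a,i})=Q_{a,i}$. This takes a basis to a basis. By
  \eqref{eq:k} we have $a_\pm+b_\pm=(a+b)_\pm+k$. Since $xz=p+y^2$, for
  $Q_{a,i}\in A_n$ and $Q_{b,j}\in A_m$ we get
  \begin{equation}
    \label{eq:polynomials}
    \begin{split}
      Q_{b,j}Q_{a,i}
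      &=x^{(a+b)_-}z^{(a+b)_+}p^{\,i+j}\,
        y^{\,n+m-|a+b|-2(i+j+k)}\,(p+y^2)^k\\
      &=\sum_{l=0}^k\binom kl\,Q_{a+b,\,i+j+l}.
    \end{split}
  \end{equation}
  This agrees with \eqref{eq:product}.
\end{proof}

The cases $n=0$ and $m=0$ are included. They show that multiplication by the
generator of $HF^0(L(d),L(d))$, which compares two perturbations of the same
Lagrangian, preserves the labels $(a,i)$.

\subsection{Homotopy classes}

\begin{proposition}
  \label{prop:classes}
  A section of type $S$ has output $q_{a+b,\,i+j+|S|}$. Among sections
  disjoint from $\partial^hE$, every $S\subset K$ occurs as a type, and any
  two of the same type are homotopic.
\end{proposition}

\begin{proof}
  We first define an angle on the complement of $\Gamma$. Along the top
  boundary $\{\lambda=0\}$ the connection is flat with trivial monodromy, so
  $\theta$ extends there as a parallel function. The orbit space of
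  $X\setminus\Gamma$ is $X(I)\times[0,1]$ with the segment
  $\{-1\}\times[\lambda_*,1]$ removed, and it deformation retracts onto
  $X(I)\times\{0\}$. Hence $\theta$ extends further to an equivariant map
  \[
    \vartheta:X\setminus\Gamma\to\R/\Z .
  \]
  We compute the degree of $\vartheta$ along the boundary of a section in two
  ways.

  \emph{From the interior.} Near the critical point, $\Gamma=\{\zeta_2=0\}$
  by (X2). The function $\vartheta+\frac1{2\pi}\arg\zeta_2$ is invariant, so
  it descends to a ball with a radius removed, which is simply connected.
  Thus $\vartheta$ has degree $-1$ on a meridian of $\Gamma$ whose projection
  runs counterclockwise. A section of type $S$ crosses the lifts of $\Gamma$
  transversely, at the points over $S$. Hence
  \begin{equation}
    \label{eq:interior}
    \deg(\vartheta\circ s|_{\partial T})=-|S| .
  \end{equation}
  This formula does not use the boundary conditions.

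  \emph{From the boundary.} On the disk $L_r$, let $\vartheta_r$ be the real
  lift of $\vartheta$ that equals $-\gamma_r(0)$ on the top edge. In the fiber
  over a crossing of the paths of $L_r$ and $L_{r'}$, $r<r'$, regard
  $\vartheta_r-\vartheta_{r'}$ as a function of the height $\lambda$. It is
  congruent modulo $\Z$ to the function \eqref{eq:rho} for that crossing. The
  two agree at $\lambda=0$, so they are equal. Therefore
  \[
    \vartheta_0-\vartheta_1=i\ \text{ at }q_{a,i},\qquad
    \vartheta_1-\vartheta_2=j\ \text{ at }q_{b,j},\qquad
    \vartheta_0-\vartheta_2=h\ \text{ at }q_{a+b,h}.
  \]
  Let $\beta:\partial T\to E$ be any continuous lift that has these corners
  and takes side $r$ into $L_r$. Adding the increments of $\vartheta_r$ along
  the three sides gives
  \begin{equation}
    \label{eq:boundary}
    \deg(\vartheta\circ\beta)=i+j-h .
  \end{equation}
  Together, \eqref{eq:interior} and \eqref{eq:boundary} give $h=i+j+|S|$.

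  Now let $S\subset K$ be arbitrary, and put $h=i+j+|S|$. The point
  $q_{a+b,h}$ exists, because \eqref{eq:k} gives
  \[
    0\le h\le\tfrac12(n-|a|)+\tfrac12(m-|b|)+k=\tfrac12(n+m-|a+b|).
  \]
  Choose a smooth function $H:T\to(0,1)$ whose values at the corners are the
  heights of the three intersection points, with $H>\lambda_*$ on $S$ and
  $H<\lambda_*$ on $K\setminus S$. By (X1), the set $\{\lambda=H\circ w\}$ is
  a principal circle bundle over $T$, so it has a smooth section $s'$. Since
  $L_r$ meets each orbit over side $r$ once, the Lagrangians cut out a section
  $\beta$ of the same bundle over $\partial T$. Write $\beta=\chi\cdot s'$
  with $\chi:\partial T\to\R/\Z$. By \eqref{eq:interior} for $s'$ and
  \eqref{eq:boundary} for $\beta$, the degree of $\chi$ is $i+j-h+|S|=0$. So
  $\chi$ extends over $T$, smoothly away from the corners, and $\chi\cdot s'$
  is a section of type $S$.

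  Finally, let $s_0$ and $s_1$ be disjoint from $\partial^hE$ and have the
  same type, hence the same output. The functions
  $H_t=(1-t)\,\lambda\circ s_0+t\,\lambda\circ s_1$ avoid the value
  $\lambda_*$ on $K$, so they define a circle bundle over the ball
  $T\times[0,1]$. Over the boundary of this ball, $s_0$, $s_1$ and the
  Lagrangians give a section of the bundle. It extends because
  $\pi_2(S^1)=0$, and the extension can be taken smooth away from the corners
  of $T$. This is the required homotopy.
\end{proof}

\subsection{Existence and uniqueness of holomorphic representatives}

Let $\mathbf j$ be the complex structure on $T$. For a section $s$, the form
$\dbar s=\frac12(ds+J\circ ds\circ\mathbf j)$ takes values in $T^v$, because
$w$ is holomorphic. Let $E^\circ\subset E$ be the complement of the critical
points, the horizontal boundary, and the three corner fibers. An
\emph{inhomogeneous term} is a smooth antilinear bundle map
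$\nu:w^*TT\to T^v$ with compact support in $E^\circ$. We consider the
sections that satisfy
\begin{equation}
  \label{eq:inhomogeneous}
  \dbar s=\nu(s).
\end{equation}

\begin{lemma}
  \label{lem:confined}
  The solutions of \eqref{eq:inhomogeneous} avoid a neighborhood of
  $\partial^hE$. One neighborhood serves for all $\nu$ supported in a given
  compact subset of $E^\circ$.
\end{lemma}

\begin{proof}
  By (X3), near either component of $\partial^hE$ the fibration, the structure
  $J$ and the Lagrangians are products. Prolong them slightly past the
  boundary. We obtain a region $T\times C$, where $C$ is a thin open annulus
  around a boundary circle of the fiber. We take it disjoint from the support
  of $\nu$ and from the intersection points. The Lagrangians give three
  disjoint arcs that cut $C$ into three open rectangles, each of which reaches
  outside the original fiber.

  Let $s$ be a solution and put $U=s^{-1}(T\times C)$. The fiber component of
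  $s$ is a proper holomorphic map $\varphi:U\to C$ that sends $U\cap\partial T$
  into the arcs. Since $U$ omits the corners, no component of $U$ is compact.
  So $\varphi$ is nonconstant on each component, and is an open map on
  $U\setminus\partial T$. Its image meets each rectangle in an open and closed
  subset. This subset is not the whole rectangle, so it is empty. Thus
  $\varphi(U)$ lies in the arcs, and openness forces $U=\emptyset$.
\end{proof}

\begin{lemma}
  \label{lem:covering}
  Let $\nu_\xi$, $\xi\in[0,1]^2$, be a smooth family of inhomogeneous terms
  supported in a common compact subset of $E^\circ$. Then the space
  \[
    \cM=\{(\xi,s)\mid\dbar s=\nu_\xi(s)\}
  \]
  is a trivial covering of the square, and the type of $s$ is constant on
  each sheet.
\end{lemma}

\begin{proof}
  The linearization of the equation in $s$ is a Cauchy--Riemann operator on
  $s^*T^v$. In the trivialization of \S\ref{sec:gradings}, it satisfies the
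  hypotheses of Lemma \ref{lem:linear}, so it is invertible. By the implicit
  function theorem, $\cM\to[0,1]^2$ is a local homeomorphism.

  We claim that $\cM$ is compact. Equation \eqref{eq:inhomogeneous} says that
  $s$ is holomorphic for the fibered almost complex structure
  \[
    J_\nu=J+2\,\nu\circ\mathbf j\circ dw ,
  \]
  which equals $J$ near the corner fibers. For large $R$, the exact form
  $\omega+R\,w^*(d\eta\wedge d\phi)$ tames all the $J_{\nu_\xi}$. The disks
  $L_r$ are exact Lagrangians for this form too, since they lie over paths. By
  Stokes' theorem, the area of a section depends only on its output, so the
  areas are bounded. By Lemma \ref{lem:confined}, the solutions stay a fixed
  distance from $\partial^hE$. Gromov--Floer compactness now says that any
  sequence in $\cM$ has a subsequence that converges up to sphere bubbles,
  disk bubbles, and the breaking of strips. Exactness excludes the bubbles,
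  and Lemma \ref{lem:strips} excludes the strips. The limit is again a
  section, which proves the claim.

  A local homeomorphism from a compact Hausdorff space to the square is a
  covering, and the square is simply connected. The type is locally constant
  because $\lambda(s(c))\neq\lambda_*$ for all $c\in K$.
\end{proof}

\begin{proposition}
  \label{prop:one}
  For each $S\subset K$ there is exactly one holomorphic section of type $S$.
\end{proposition}

\begin{proof}
  Suppose that a section $s$ is disjoint from $\partial^hE$ and holomorphic
  near the corners. With the corners removed, its image is an embedded surface
  in $E^\circ$, and $\dbar s$ has compact support along it. Extending
  $\dbar s$ to a tubular neighborhood and cutting off gives an inhomogeneous
  term $\nu$ with $\dbar s=\nu(s)$. For a smooth family $s_t$ of such
  sections, holomorphic on a common neighborhood of the corners, the same
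  construction gives a smooth family $\nu_t$. We have $\nu_t=0$ whenever $s_t$
  is holomorphic.

  Below, $\chi$ denotes a cutoff function on $T$ that equals $1$ near the
  corners and has small support around them. Linear combinations are taken in
  the corner charts of \S\ref{sec:acs}. They preserve the boundary conditions,
  since the arcs are straight in those charts.

  \emph{Existence.} By Proposition \ref{prop:classes}, there is a section $s$
  of type $S$ disjoint from $\partial^hE$. Replace it near the corners by
  $(1-\chi)s$. It is then constant in the fiber, hence holomorphic, near each
  corner. Choose $\nu$ with $\dbar s=\nu(s)$, and apply Lemma
  \ref{lem:covering} to the family $(t,\tau)\mapsto\tau\nu$. Following the
  sheet through $s$ from $\tau=1$ to $\tau=0$ gives a holomorphic section of
  type $S$.

  \emph{Uniqueness.} Let $s_0$ and $s_1$ be holomorphic sections of type $S$.
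  By Lemma \ref{lem:confined} and Proposition \ref{prop:classes}, they are
  joined by a homotopy $s_t$ disjoint from $\partial^hE$. Near the corners,
  replace $s_t$ by
  \[
    (1-\chi)\,s_t+\chi\,\bigl((1-t)s_0+ts_1\bigr).
  \]
  This does not change $s_0$ or $s_1$, and it makes every $s_t$ holomorphic
  near the corners. Choose $\nu_t$ with $\dbar s_t=\nu_t(s_t)$ and
  $\nu_0=\nu_1=0$, and apply Lemma \ref{lem:covering} to the family
  $(t,\tau)\mapsto\tau\nu_t$.

  The path $s_t$ lifts the side $\tau=1$ of the square, from $(0,1)$ to
  $(1,1)$. Along the other three sides the inhomogeneous term vanishes, so the
  constant path $s_0$ lifts those sides. The two lifts start at the same point
  of a trivial covering, so they end at the same point. That is, $s_1=s_0$.
\end{proof}

\subsection{Signs}

\begin{proposition}
  \label{prop:signs}
  Every holomorphic triangle is regular. For one of the two orientations in
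  \S\ref{sec:gradings}, every holomorphic triangle counts with sign $+1$, for
  all $d,n,m$ and all inputs.
\end{proposition}

\begin{proof}
  Let $u:\Delta\to X$ be a holomorphic triangle. It avoids the critical point,
  so \S\ref{sec:gradings} identifies $u^*TX=u^*T^v\oplus u^*T^h$ with a sum of
  two trivial plane bundles. Since $w$ is holomorphic, the linearized operator
  $D_u$ preserves $u^*T^v$. Thus $u$ determines linear data of the following
  kind:
  \begin{enumerate}
  \item slope functions $\alpha_0,\alpha_1,\alpha_2$ on the three sides, with
    values in $\R^2$, such that $\alpha_r>\alpha_{r'}$ at the puncture between
    sides $r<r'$;
  \item a positively oriented complex structure on each plane bundle;
  \item a Cauchy--Riemann operator on their sum that preserves the first
    summand.
  \end{enumerate}
  For any such data the operator is triangular, and its two diagonal entries
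  are invertible by Lemma \ref{lem:linear}. So the operator is invertible. In
  particular $u$ is regular.

  The sign of $u$ compares the canonical generator of the determinant line of
  the invertible operator $D_u$ with the chosen orientations at the corners,
  by means of the isomorphism
  \[
    \det D_u\otimes o(q_{b,j})\otimes o(q_{a,i})\cong o(q_{a+b,h})
  \]
  of \cite[\S11]{seidel-book}. Our brane structures and orientations are
  pulled back from the spaces of slopes. So this sign is defined for all data
  (1)--(3), and it varies continuously with them because the operators remain
  invertible. The space of such data is connected: the choices in (1) are
  convex, those in (2) are contractible, and those in (3) are affine. It also
  does not depend on $d,n,m$ or the inputs. Hence all triangles have the same
  sign. Reversing the choice in \S\ref{sec:gradings} reverses three
  orientation lines, and so changes this common sign.
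\end{proof}

This completes the proof of Proposition \ref{prop:count}, and with it the
proof of Theorem \ref{thm:main}.

\end{document}
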